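\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}
\title{Capacities associated with a single Calder\'on-Zygmund kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-zero real kernel in the plane which is odd, real analytic and homogeneous of degree $-1$. We prove that if the three point symmetrization of $K$ is non-negative, then the capacity associated with $K$ is comparable to analytic capacity. No growth condition is imposed on the distributions. The result applies to each of the kernels $x_i^{2n-1}/|x|^{2n}$ separately. In $\R^d$ we show that the capacity associated with any set of components of $x/|x|^2$ is semiadditive, and that it is comparable to the capacity of the whole kernel exactly when at most one component is left out.
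\end{abstract}
\maketitle

For a compact set $E\subset\mathbb C$, the analytic capacity $\gamma(E)$ is the largest value of $|f'(\infty)|$ among the functions $f$ which are analytic off $E$ and bounded by $1$. Let $c(x,y,z)$ be the inverse of the radius of the circle through $x,y,z$. For a positive measure $\mu$ put
$$c^2(\mu)=\iiint c(x,y,z)^2\,d\mu(x)\,d\mu(y)\,d\mu(z),\qquad G(\mu)=\sup_{x,r}\frac{\mu(B(x,r))}{r}.$$
By the work of Melnikov \cite{Me} and Tolsa \cite{T2},
\begin{equation}\label{tolsa}
\gamma(E)\approx\sup\{\|\mu\|:\ \supp\mu\subset E,\ G(\mu)\le1,\ c^2(\mu)\le\|\mu\|\}.
\end{equation}

Every odd kernel $K$ of homogeneity $-1$ in $\R^d$, scalar or vector valued, has a capacity of its own,
$$\gamma_K(E)=\sup|\langle T,1\rangle|,$$
where $T$ runs over the real distributions supported on $E$ with $\|K*T\|_\infty\le1$. The part of the curvature is then played by the permutations
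$$p_K(x,y,z)=K(x-y)\cdot K(x-z)+K(y-x)\cdot K(y-z)+K(z-x)\cdot K(z-y)$$
and by their triple integral $p_K(\mu)$.

Chousionis, Mateu, Prat and Tolsa \cite{CMPT2} proved that the capacity $\gamma_n$ of the vector kernel $(x_1^{2n-1},x_2^{2n-1})/|x|^{2n}$ is comparable to $\gamma$. They also introduced the larger capacities $\gamma_n^1$ and $\gamma_n^2$ of its two components, and showed that these are finite and outer regular. Their method does not reach further, because one bounded potential does not force $T$ to have linear growth, and growth is what allows one to localize. For $n=1$ a conformal mapping gives $\gamma_1^i\approx\gamma$ (see \cite{MPV}), but this argument is peculiar to the Cauchy kernel.

More is known about positive measures with linear growth. The $L^2$ boundedness of the operator with kernel $x_1^{2n-1}/|x|^{2n}$ on a set of finite length implies rectifiability \cite{CMPT1}; see \cite{CP} and \cite{Ch} for extensions. For $n=2$, Chunaev, Mateu and Tolsa \cite{CMT} showed that this operator controls the Cauchy transform.

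Our first result says that one kernel suffices for arbitrary distributions, and that only the sign of its permutations matters.

\begin{teo}\label{main}
Let $K:\R^2\setminus\{0\}\to\R$ be odd, real analytic, homogeneous of degree $-1$ and not identically zero. If $p_K\ge0$, then there is a constant $C=C(K)$ such that
$$C^{-1}\gamma(E)\le\gamma_K(E)\le C\gamma(E)$$
for every compact $E\subset\R^2$. In particular $\gamma_n^1\approx\gamma_n^2\approx\gamma$ for every $n\ge1$.
\end{teo}

The second result concerns $\R^d$, $d\ge2$. For a non-empty set $J\subset\{1,\dots,d\}$, let $\Gamma_J$ be the capacity of the kernel $(x_j/|x|^2)_{j\in J}$, and let $\Gamma_{J,+}$ be its version for positive measures. Write $\Gamma$ when $J=\{1,\dots,d\}$. For $|J|=d-1$, the comparability with $\Gamma$ was obtained in \cite{MPV} under an additional growth condition on $T$, and in \cite{CMPT2} for $\Gamma_{J,+}$. The unrestricted statement is left open in \cite{CMPT2}. For $|J|=1$, Mateu, Prat and Verdera \cite{MPV} conjectured that $\Gamma_J$ is semiadditive. We settle both questions.

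\begin{teo}\label{riesz}
For every non-empty $J$ one has $\Gamma_J\approx\Gamma_{J,+}$, and
$$\Gamma_J(E)\le C\sum_i\Gamma_J(E_i)$$
whenever $E=\bigcup_{i\ge1}E_i$ and all these sets are compact. Moreover, $\Gamma_J\approx\Gamma$ if and only if $|J|\ge d-1$.
\end{teo}

Both theorems come from one general statement, which is given in Section \ref{secprel} with a sketch of its proof. Section \ref{secsym} studies the permutations of planar kernels. Section \ref{secloc} contains the potential theory and the substitutes for the growth condition. The main estimates are proved in Sections \ref{secA}, \ref{secgraph} and \ref{secB}, and the theorems are deduced in Section \ref{secproofs}. We end with some remarks in Section \ref{secrem}.

\section{Preliminaries}\label{secprel}

\subsection{A general statement}
Let $1\in J\subset\{1,\dots,d\}$. Let $\Phi(x)=\log|x|+\omega(x)$, where $\omega$ is real valued, even, homogeneous of degree $0$ and real analytic in $\R^d\setminus\{0\}$. We call the kernel $K=(K_j)_{j\in J}=(\partial_j\Phi)_{j\in J}$ \emph{admissible} if
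\begin{enumerate}
\item[(K1)] $\widehat\Phi(\xi)\ne0$ for $\xi\ne0$;
\item[(K2)] $p_K\ge0$;
\item[(K3)] $x_1K_1(x)>0$ for $x_1\ne0$.
\end{enumerate}
Let $\gamma_{K,+}$ be the version of $\gamma_K$ for positive measures, and put
$$\gamma_{K,p}(E)=\sup\{\|\mu\|:\ \supp\mu\subset E,\ G(\mu)\le1,\ p_K(\mu)\le\|\mu\|\}.$$

\begin{teo}\label{general}
If $K$ is admissible, then $\gamma_K\approx\gamma_{K,+}\approx\gamma_{K,p}$, and these capacities are countably semiadditive on compact sets.
\end{teo}

\subsection{Notation and known results}
The constants $C,c$ depend only on $K$. We write $x=(x_1,x')$, and $B'(y,r)$ is a ball in $\R^{d-1}$. We fix a radial function $\chi\in C_c^\infty(B(0,1))$ with $\chi\ge0$, $\chi(0)>0$ and $\int\chi=1$, and put $\chi_r=r^{-d}\chi(\cdot/r)$. We also fix a radial $\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$.

For each positive $1$-Lipschitz function $h$ on $\R^d$ there is a smooth partition of unity $\{\varphi_i\}$ such that $\varphi_i\ge0$ is supported in $B_i=B(x_i,r_i)$, where $r_i=h(x_i)/1000$, one has $|\nabla^k\varphi_i|\le C_kr_i^{-k}$, and the balls $20B_i$ have bounded overlap. We call it a \emph{partition for $h$}.

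Let $k$ be any odd continuous kernel of homogeneity $-1$. If $\mu\ge0$ has bounded density and compact support, Fubini's theorem gives
\begin{equation}\label{fubini}
p_k(\mu)=3\int|k*\mu|^2\,d\mu.
\end{equation}

For a finite measure $g$ with values in $\R^{d+1}$ (scalar measures are a special case) we set
$$V_g(x,r)=\sup_{s\ge r}\bigg(\frac{|g|(B(x,s))}{s}+\bigg|\int_{|x-y|\ge s}K(x-y)\otimes dg(y)\bigg|\bigg),\qquad V_g(x)=\sup_{r>0}V_g(x,r).$$
We use the following three results on singular integrals.

\smallskip
\emph{The $T(1)$ theorem} (\cite{NTV1}, \cite[Chapter 9]{T3}). Suppose that $G(\mu)\le a$ and that, for every cube $Q$, the truncations of $K*(\mu\lfloor Q)$ have norm at most $Ca\mu(Q)^{1/2}$ in $L^2(\mu\lfloor Q)$. Then the operator with kernel $K$ has norm at most $C'a$ in $L^2(\mu)$.

\smallskip
\emph{The weak type estimate} (\cite{NTV2}, \cite[Chapter 2]{T3}). If $G(\mu)\le a$ and that operator has norm at most $Ca$ in $L^2(\mu)$, then
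\begin{equation}\label{weak}
\mu\{V_g>t\}\le C'a\,\|g\|/t\qquad\text{for all $g$ and all $t>0$}.
\end{equation}

\emph{Calder\'on's theorem} (\cite{Ca}, \cite{CDM}). Let $F$ be real analytic near $0\in\R^{d-1}$, and let $A:\R\to\R^{d-1}$ have small Lipschitz constant $s$. Then the kernel $\frac1{u-v}F\big(\frac{A(u)-A(v)}{u-v}\big)$ defines a Calder\'on-Zygmund operator on $L^2(\R)$, which differs from the one with kernel $F(0)/(u-v)$ by an operator of norm $O(s)$. In particular, \eqref{weak} holds for arc length on the graph of $A$, with $a=C$.

\begin{lemma}\label{bigpiece}
Let $K$ be admissible, $G(\mu)\le a$ and $p_K(\mu)\le a^2\|\mu\|<\infty$. Then \eqref{weak} holds for a restriction $\mu'$ of $\mu$ with $\|\mu'\|\ge\|\mu\|/2$.
\end{lemma}

\begin{proof}
Restrict $\mu$ to the set of points $x$ with $\iint p_K(x,y,z)\,d\mu(y)\,d\mu(z)\le2a^2$. By (K2), $p_K(\mu'\lfloor Q)\le2a^2\mu'(Q)$ for every cube $Q$. The truncated form of \eqref{fubini} holds for $\mu'\lfloor Q$ with an error $O(a^2\mu'(Q))$, by \cite{MV}. So the $T(1)$ theorem applies.
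\end{proof}

\subsection{Sketch of the proof of Theorem \ref{general}}
We may take $T$ smooth. We compare the size $N$ of $T$ on a ball with the density $\theta$ of $\supp T$ in that ball, measured with a capacity dual to $\gamma_{K,+}$. After dividing $T$ by a constant, $N\le\theta$ on all balls with $\theta\le\lambda$, where $\lambda$ is small and fixed. It is enough to improve this to $N\le\theta/2$ when $\|K*T\|_\infty$ is very small.

For $\theta\ll\lambda$ this is Proposition \ref{propA}. The total variation of $T$ is bounded on many successive levels of a potential. Hence it hardly increases at one of them, and a piece of $T$ is almost a positive measure there. To that piece we apply \eqref{fubini}.

For $\theta$ close to $\lambda$ there is no room for this argument, since nothing is known about $T$ on denser balls. However, $T$ is almost invariant in the direction $e_1$ wherever it is large. In Proposition \ref{propB} we follow the large part of $T$ along nearly horizontal Lipschitz graphs, and we slide the test function along them to places where $T$ is small.

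The use of the level sets of a potential, the estimate \eqref{capsigma} below and the normalization by the best constant come from Tolsa's work \cite{T1}, \cite{T2}. Regularization at a Lipschitz scale is an idea of Nazarov, Treil and Volberg \cite{NTV3}. The duality argument is of the kind introduced in \cite{DO}. The construction of graphs by stopping times goes back to \cite{DS} and \cite{Le}, and the inversion of layer potentials by perturbation to \cite{FJR}.

\section{Symmetrization of planar kernels}\label{secsym}

In this section $d=2$. Let $k$ be an odd real analytic kernel of homogeneity $-1$ with values in some $\R^m$, and put $\Omega(\alpha)=k(\cos\alpha,\sin\alpha)$.

\begin{lemma}\label{angles}
There is a symmetric real analytic function $\Lambda_k$ on $(\R/\pi\mathbb Z)^3$ such that $p_k=\frac14c^2\Lambda_k(\alpha_1,\alpha_2,\alpha_3)$ for every triangle whose sides have directions $\alpha_1,\alpha_2,\alpha_3$. It satisfies
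\begin{equation}\label{diagonal}
\Lambda_k(\beta,\beta,\alpha)=\frac{|\Omega(\beta)|^2-\Omega(\alpha)\cdot\big(\cos(\alpha-\beta)\,\Omega(\beta)-\sin(\alpha-\beta)\,\Omega'(\beta)\big)}{\sin^2(\alpha-\beta)}.
\end{equation}
\end{lemma}

\begin{proof}
Orient the sides $s_1,s_2,s_3$ so that their sum is zero. Then $p_k=-\sum_jk(s_j)\cdot k(s_{j+1})$, with indices modulo $3$. By the law of sines, $s_j=\pm2c^{-1}\sin(\alpha_{j+1}-\alpha_{j+2})\,e^{i\alpha_j}$, with a common sign. This gives the identity, with
\begin{equation}\label{Lambda}
\Lambda_k=-\frac{\sum_j\sin(\alpha_j-\alpha_{j+1})\,\Omega(\alpha_j)\cdot\Omega(\alpha_{j+1})}{\prod_j\sin(\alpha_j-\alpha_{j+1})}.
\end{equation}
Numerator and denominator are antisymmetric and $\pi$-periodic in each variable, so the quotient is real analytic. Letting $\alpha_1,\alpha_2\to\beta$ we get \eqref{diagonal}.
\end{proof}

\begin{lemma}\label{structure}
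Let $K$ be as in Theorem \ref{main}. After a linear change of variables and multiplication by a constant, $K$ is admissible. Moreover, there are directions $\beta_1,\dots,\beta_m$ such that $\Lambda_K>0$ unless two of its arguments equal the same $\beta_j$.
\end{lemma}

\begin{proof}
Being odd, $K$ vanishes on some line through the origin. Applying $p_K\ge0$ to triangles with a side parallel to this line, we see that $K$ does not change sign in either of the two half planes. If there were two such lines, $K$ would vanish on an open sector. So we may assume that $K(0,1)=0$ and that (K3) holds. Put $f(u)=K(1,u)$ and $h=1/f$. Then $f>0$ and $f(u)=O(u^{-2})$.

For a triangle with sides $s_j=X_j(1,u_j)$ we have
$$p_K=-\frac{\sum_jX_jh(u_j)}{\prod_jX_jh(u_j)}.$$
Since $\sum X_j=\sum X_ju_j=0$, the numerator equals $h[u_1,u_2,u_3]\sum X_ju_j^2$, where the bracket is the second divided difference. For the kernel $x_1/|x|^2$ one has $h=1+u^2$ and $\Lambda=1$. Dividing, we obtain
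\begin{equation}\label{convex}
\Lambda_K=h[u_1,u_2,u_3]\prod_j\frac{1+u_j^2}{h(u_j)}.
\end{equation}
Thus $h$ is convex. It is analytic and not affine, hence strictly convex. So \eqref{convex} can vanish only when the three directions coincide. The analytic function $\Lambda_K(\alpha,\alpha,\alpha)$ is not identically zero, and therefore it has finitely many zeros. Finally, \eqref{Lambda} gives
$$\Lambda_K(\pi/2,\alpha_2,\alpha_3)=\frac{\Omega(\alpha_2)\Omega(\alpha_3)}{\cos\alpha_2\cos\alpha_3},$$
which is positive unless a second side is vertical. This proves the last assertion.

In the coordinates $x=(s,su)$ one finds
$$\widehat K(\xi)=c\,\pv\int\frac{f(u)\,du}{\xi_1+u\xi_2},\qquad c\ne0.$$
Let $H(v)=\pv\int f(u)(v-u)^{-1}du$. As $|v|\to\infty$ we have $vH(v)\to\int f>0$, so $H$ has a zero. At any zero $v$,
$$H'(v)=\pv\int\frac{f(v)-f(u)}{(u-v)^2}\,du=f(v)\int f(u)\,\frac{h(u)-h(v)-h'(v)(u-v)}{(u-v)^2}\,du>0.$$
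Hence the zero is unique and simple. A shear which preserves $x_1$ moves it to $v=0$, and we normalize $f(0)=1$. Then $\widehat K(\xi)/\xi_1$ has no zeros.

The function $(\cos\alpha-\Omega(\alpha))/\sin\alpha$ is real analytic and $\pi$-periodic, and its integral over a period is $H(0)=0$. Let $\omega$ be a primitive, regarded as a function of the polar angle. Then $K=\partial_1(\log|x|+\omega)$, and (K1) holds.
\end{proof}

The inequality $c^2\le Cp_K$ may fail pointwise, but it holds after integration. For $K=x_1^3/|x|^4$, general $\mu$, and with an extra term $CG(\mu)^2\|\mu\|$, this is the Main Lemma of \cite{CMT}, proved there by a corona decomposition. We use instead an auxiliary kernel whose permutations are negative where those of $K$ degenerate.

\begin{lemma}\label{curvature}
Let $K$ be as in Theorem \ref{main}. Then $c^2(\mu)\le Cp_K(\mu)$ for every $\mu\ge0$ with bounded density and compact support.
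\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_m\in[0,\pi)$ be as in Lemma \ref{structure}, and let $a_1,b_1,\dots,a_m,b_m$ be an orthonormal basis of $\R^{2m}$. Choose an $\R^{2m}$-valued trigonometric polynomial $\Omega_0$, with odd frequencies only, such that
$$\Omega_0(\beta_j)=a_j,\qquad\Omega_0'(\beta_j)=b_j-\sum_{i\ne j}\frac{2a_i}{\sin(\beta_i-\beta_j)}.$$
Let $k_0$ be the corresponding kernel. By \eqref{diagonal},
\begin{equation}\label{negative}
\Lambda_{k_0}(\beta_j,\beta_j,\beta_i)=-1/\sin^2(\beta_i-\beta_j)<0\qquad(i\ne j).
\end{equation}
For each $\alpha$, the vectors $\xi_j(\alpha)=\cos(\alpha-\beta_j)a_j-\sin(\alpha-\beta_j)\Omega_0'(\beta_j)$ are linearly independent. Indeed, the components along the $b_j$ show that a linear relation can involve only an index with $\sin(\alpha-\beta_j)=0$, and for that index $\xi_j=\pm a_j$.

Let $\xi(\alpha)$ be the vector in their span with $\xi\cdot\xi_j=1$ for all $j$. It is real analytic in $\alpha$, and $\xi(\alpha+\pi)=-\xi(\alpha)$. Let $k$ be the kernel given by
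$$\Omega(\alpha)=\Omega_0(\alpha)+M\xi(\alpha)\prod_i\sin^2(\alpha-\beta_i).$$
By \eqref{diagonal},
$$\Lambda_k(\beta_j,\beta_j,\alpha)=\Lambda_{k_0}(\beta_j,\beta_j,\alpha)-M\prod_{i\ne j}\sin^2(\alpha-\beta_i).$$
In view of \eqref{negative}, this is negative for all $j$ and $\alpha$ if $M$ is large. So $\Lambda_k<0$ on the zero set of $\Lambda_K$. By compactness, $C\Lambda_K-\Lambda_k$ has a positive lower bound for some $C$. Hence $c^2(\mu)\le C'(Cp_K(\mu)-p_k(\mu))$, and $p_k(\mu)\ge0$ by \eqref{fubini}.
\end{proof}

\section{Potentials and localization}\label{secloc}

From here to the end of Section \ref{secB}, $K$ is an admissible kernel in $\R^d$.

\subsection{A dual capacity}
For $t>0$ define
$$D_{g,t}(x)=\inf\{|x-y|+r:\ V_g(y,r)\le t\}.$$

\begin{lemma}\label{V}
There is $0<c_1<1$ such that the following hold.
\begin{enumerate}
\item[(a)] $V_g(y,s)\le C\big(1+\frac{r+|x-y|}{s}\big)V_g(x,r)$ for all $x,y,r,s$.
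\item[(b)] If $V_g(x,r)\le c_1t$, $|y-x|\le10r$ and $V_g(y)>t$, then $V_{g\lfloor B(x,20r)}(y)>t/2$.
\item[(c)] $D=D_{g,t}$ is $1$-Lipschitz, $D\le C\|g\|/t$, $V_g(x,s)\le Ct(1+D(x)/s)$, and $V_g>t$ on $B(x,D(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $s'\ge s$, let $s^*=2\max(s',r+|x-y|)$. The ball $B(x,s^*)$ contains $B(y,s')$ and has $|g|$-measure at most $s^*V_g(x,r)$. For $z$ outside it, $|K(y-z)-K(x-z)|\le C|x-y|/|x-z|^2$. This gives (a).

If $g'$ is the restriction of $g$ to the complement of $B(x,20r)$, then (a) yields $V_{g'}(y)=V_{g'}(y,10r)\le CV_{g'}(x,r)\le CV_g(x,r)$, and (b) follows. Part (c) follows from (a), the definition of $D$ and the bound $V_g(x,r)\le C\|g\|/r$.
\end{proof}

For compact $E$ put
$$\capa(E)=\inf\{\|g\|:\ V_g>1\text{ on }E\}.$$

\begin{lemma}\label{cap}
Let $E_r$ be the closed $r$-neighborhood of $E$. Then:
\begin{enumerate}
\item[(a)] $|E|\le C(\diam E)^{d-1}\capa(E)$, where $|E|$ is Lebesgue measure;
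\item[(b)] $\lim_{r\to0}\capa(E_r)\le C\capa(E)$;
\item[(c)] $\capa(E)\le C\sup\{\|\mu\|:\ \mu\ge0,\ \supp\mu\subset E,\ G(\mu)\le1,\ \|K*\mu\|_\infty\le1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate $V_g(x)\le C\int|x-y|^{-1}d|g|(y)$ over $E$. For (b), let $V_g>1$ on $E$. By Lemma \ref{V}(c), for a small constant $c$ the open set $\{D_{g,c}>0\}$ contains $E$, and $V_g>c$ on it.

For (c), let $a$ exceed the supremum. Consider the convex set of functions
$$f=\sum_{j\in J}K_j*g_j+\sum_i\lambda_i\phi_i,\qquad\|g\|_{L^1}+\sum_i\lambda_is_i\le a.$$
Here $g=(g_j)$ is smooth with compact support, the sum over $i$ is finite, $\lambda_i\ge0$, and $\phi_i$ is continuous with $1_{B(y_i,s_i)}\le\phi_i\le1_{B(y_i,2s_i)}$. If no such $f$ is greater than $1$ on $E$, the Hahn-Banach theorem gives a probability measure $\mu$ on $E$ with $\int f\,d\mu\le1$ for all $f$. Then $a\mu$ competes in the supremum, which is impossible.

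So some $f$ is greater than $1$ on $E$. A measure with $G\le1$ on the compact set $F=E\cap\{\sum\lambda_i\phi_i\ge1/2\}$ has mass at most $4a$. By Frostman's lemma, $F$ is covered by balls $B(z_l,r_l)$ with $\sum r_l\le Ca$. Then $g_0=\sum r_l\delta_{z_l}$ satisfies $V_{g_0}\ge1$ on $F$, while $V_g\ge c$ on $E\setminus F$. A constant multiple of $(g_0,g)$ shows that $\capa(E)\le Ca$.
\end{proof}

\subsection{What a bounded potential controls}
Let $T\in C_c^\infty(\R^d)$ be real, and put $\delta=\|K*T\|_\infty$. Let $\BB(x,r)$ be the class of functions $\varphi\in C_c^\infty(B(x,r))$ with $|\nabla^k\varphi|\le r^{-k}$ for $0\le k\le d$. Define
\begin{align*}
N(x,r)&=r^{-1}\sup\{|\langle T,\varphi\rangle|:\ \varphi\in\BB(x,r)\},\\
N_1(x,r)&=\sup\{|\langle T,\partial_1\varphi\rangle|:\ \varphi\in\BB(x,r),\ r\partial_1\varphi\in\BB(x,r)\},\\
\theta(x,r)&=r^{-1}\capa\big(\supp T\cap\overline B(x,10r)\big).
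\end{align*}
Clearly $N_1\le N$. Put $\Phi_r=\Phi*\chi_r$, $\Phi_0=\Phi$, and
$$\Psi_{r,R}=\zeta(\cdot/R)(\Phi_r-\Phi_R)\quad(0\le r\le R),\qquad\Phi^r=\Phi-\Psi_{0,r}.$$
The function $\Phi^r$ is smooth, it equals $\Phi$ outside $B(0,2r)$, and $|\nabla^k\Phi^r(x)|\le C_k(r+|x|)^{-k}$ for $k\ge1$.

\begin{lemma}\label{basic}
Let $j\in J$.
\begin{enumerate}
\item[(a)] If $\varphi\in\BB(x,r)$, then $|\langle T,\partial_j\varphi\rangle|\le C\delta$. Consequently $N_1\le C\delta$, and
\begin{equation}\label{shift}
|\langle T,\varphi-\varphi(\cdot-ue_1)\rangle|\le C\delta|u|,\qquad|N(x+ue_1,r)-N(x,r)|\le C\delta|u|/r.
\end{equation}
\item[(b)] $\|\partial_j\Psi_{r,R}*T\|_\infty\le C\delta$.
\item[(c)] If $|y|\le10$ and $0<r\le1$, then $|\langle T,\partial_j(\zeta\,\Phi^r(\cdot-y))\rangle|\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (K1), $1/\widehat\Phi$ is smooth off the origin and homogeneous of degree $d$. Let $\mathcal L$ be the operator with this multiplier, so that $\partial_j\varphi=K_j*\mathcal L\varphi$. By Plancherel's theorem, $\|\mathcal L\varphi\|_{L^1(B(x,2r))}\le Cr^{d/2}\|\nabla^d\varphi\|_2\le C$. Outside $B(x,2r)$ we have $|\mathcal L\varphi(y)|\le Cr^d|y-x|^{-2d}$. Thus $\|\mathcal L\varphi\|_1\le C$, which gives (a).

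Since $\chi$ is radial, $|\nabla^k(\Phi_r-\Phi_R)(x)|\le C_kR^2|x|^{-2-k}$ for $|x|\ge R$. Split $(1-\zeta(\cdot/R))(\Phi_r-\Phi_R)$ over dyadic annuli and apply (a) to each piece. Since $|\partial_j(\Phi_r-\Phi_R)*T|\le2\delta$, we get (b).

For (c), let $\Psi=\Phi^r-\Phi^1=\Psi_{0,1}-\Psi_{0,r}$ and write
$$\zeta\,\Phi^r(\cdot-y)=\zeta\,\Phi^1(\cdot-y)+\zeta(y)\Psi(\cdot-y)+(\zeta-\zeta(y))\Psi(\cdot-y).$$
The first two terms are covered by (a) and (b). Splitting the third one over dyadic annuli, down to the scale $r$, writes it as $\sum_{k\ge0}C(k+1)2^{-k}\varphi_k$ with $\varphi_k\in\BB(y,2^{2-k})$. Apply (a) again.
\end{proof}

\subsection{The a priori hypothesis}\label{setting}
In the next three sections we assume that, for some $0<\lambda\le c_1$,
\begin{equation}\label{H}
N(x,r)\le\theta(x,r)\qquad\text{whenever }\theta(x,r)\le\lambda.
\end{equation}
We want to improve this bound on a given ball. Everything is invariant under translations and under $T\mapsto r^{d-1}T(r\,\cdot)$, so we take the ball to be $B(0,1)$. Let $E_0=\supp T\cap\overline B(0,10)$ and $\theta_0=\theta(0,1)=\capa(E_0)$. By Lemma \ref{cap}(a) we may assume $\theta_0>0$. Fix $g$ with $V_g>1$ on $E_0$ and $\|g\|\le2\theta_0$, and write
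$$V=V_g,\qquad\sigma=|g|.$$
For $|x|\le5$ and $r\le1/2$, Lemma \ref{V}(b) gives
\begin{equation}\label{capsigma}
r\,\theta(x,r)\le2\sigma(B(x,20r))\qquad\text{if }V(x,r)\le c_1.
\end{equation}
The right side is at most $40rV(x,r)$. Hence, by \eqref{H},
\begin{equation}\label{Nsigma}
r\,N(x,r)\le2\sigma(B(x,20r))\qquad\text{if }V(x,r)\le\lambda/40.
\end{equation}

\section{Balls of very small density}\label{secA}

\begin{prop}\label{propA}
For each $0<\ep<1$ there is $L=L(\ep)\ge1$, independent of $\lambda$, with the following property. If \eqref{H} holds and $\delta\le\lambda/L$, then $N(x,r)\le\ep\,\theta(x,r)$ whenever $\theta(x,r)\le\lambda/L$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{setting}. Suppose that $\theta_0\le\lambda/L$ and that some $\varphi\in\BB(0,1)$ satisfies $\langle T,\varphi\rangle>\ep\theta_0\ge\ep\|\sigma\|/2$. We shall reach a contradiction.

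Let $\kappa>0$ be small in terms of $\ep$. The constants $C,c$ do not depend on $\ep$ or $\kappa$. Put
$$Q=\lceil\kappa^{-12}\rceil,\qquad t_k=\kappa^{10(Q-k)+1}\lambda\quad(0\le k\le Q),\qquad L=\kappa^{-10Q-2}.$$
Thus $\delta$ and $\theta_0$ are at most $\kappa t_0$. By Lemma \ref{V}(c), $D_{g,t_Q}$ has a positive minimum $r_*$ on $E_0$. For $t_0\le t\le t_Q$ let $h_t=D_{g,t}+r_*t_0/t$. These functions are positive, $1$-Lipschitz and decreasing in $t$. They satisfy $h_t\le C\kappa$ everywhere and $h_t\le2D_{g,t}$ on $E_0$. Moreover,
\begin{equation}\label{ht}
V(x,s)\le Ct\Big(1+\frac{h_t(x)}s\Big),\qquad h_{t'}\le C\,\frac t{t'}\,h_t\quad(t'\ge t).
\end{equation}
The second inequality follows from the first, applied with $s$ a large multiple of $(t/t')h_t(x)$.

\medskip
\emph{Step 1. An almost positive piece of $T$.}
Let $m_k$ be the supremum of $\langle T,\varphi\psi\rangle$ over the smooth functions $\psi$ with $|\nabla^j\psi|\le h_{t_k}^{-j}$, $0\le j\le d$. A partition for $h_{t_k}$ and \eqref{Nsigma} show that
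$$\ep\|\sigma\|/2\le m_0\le m_1\le\dots\le m_Q\le C\|\sigma\|.$$
Fix $k<Q$ with $m_{k+1}-m_k\le C\|\sigma\|/Q$, and a competitor $\psi$ for $m_k$ with $\langle T,\varphi\psi\rangle\ge m_k-\|\sigma\|/Q$. From now on
$$t=\kappa^{-3}t_k=\kappa^7t_{k+1}.$$
Let $\{\eta_l\}$ be a partition for $h_{t_k}$, with balls $B(y_l,R_l)$. Let $\{\varphi_i\}$ be a partition for $\kappa^3h_t$, with balls $B_i=B(x_i,r_i)$. Since $V(x_i,r_i)\le C\kappa^{-3}t\le\lambda/40$, the estimate \eqref{Nsigma} applies to the balls $B_i$ that occur below. Put
$$a_{l,i}=\langle T,\varphi\psi\eta_l\varphi_i\rangle,\qquad\Sigma_l=\sigma(B(y_l,20R_l)).$$
Then $\sum_i|a_{l,i}|\le C\Sigma_l$ and $\sum_l\Sigma_l\le C\|\sigma\|$.

Let $\xi$ be the sum of the products $\eta_l\varphi_i$ with $a_{l,i}>0$. We have $|\psi\xi|\le1$ and $|\nabla^j(\psi\xi)|\le C(\kappa^3h_t)^{-j}$, while $h_{t_{k+1}}\le C\kappa^7h_t$. So $\psi\xi$ competes for $m_{k+1}$, and $\sum a_{l,i}^+\le m_{k+1}$. It follows that
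$$\sum_{l,i}a_{l,i}^-\le C\|\sigma\|/Q,\qquad\sum_{l,i}a_{l,i}\ge\ep\|\sigma\|/4.$$
Hence some $l$ satisfies $\sum_ia_{l,i}>c\,\ep\,(\Sigma_l+Q\sum_ia_{l,i}^-)$. We fix this $l$ and drop it from the notation. Let $\phi=\varphi\psi\eta_l\in C\BB(y,R)$ and $\tau=\sum a_i\delta_{x_i}$. Then $\Sigma>0$, and
\begin{equation}\label{piece}
c\,\ep\Sigma\le\|\tau^+\|\le C\Sigma,\qquad\|\tau^-\|\le\kappa^{10}\Sigma,\qquad\frac{\Sigma}{20R}\le V(y,R)\le C\kappa^3t.
\end{equation}

\medskip
\emph{Step 2. A smooth positive measure.}
Define
$$D=\max(h_t,D_{\tau^-,\kappa^2t}),\qquad r(x)=\kappa D(x),\qquad\nu=\sum_ia_i^+\chi_{r(x_i)}(\cdot-x_i).$$
The function $r$ is $\kappa$-Lipschitz, and $r_i\le\kappa^2r(x_i)$. By \eqref{ht} and \eqref{piece}, $D\le C\kappa^3R$ on $B(y,20R)$. In particular $\supp\nu\subset B(y,2R)$.

If $a_i\ne0$, then $B_i$ meets $E_0$, and so $h_t(x_i)\le3D_{g,t}(x_i)$. Thus Lemma \ref{V}(c) and (b) give
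\begin{equation}\label{support}
\supp\nu\subset\{V_{g\lfloor B(y,20R)}>t/2\}\cup\{V_{\tau^-}>\kappa^2t\}.
\end{equation}

Let $x\in B(y,3R)$ and $s\ge r(x)$. By Lemma \ref{V}(c),
\begin{equation}\label{scale}
V(x,s)\le Ct/\kappa,\qquad V_{\tau^-}(x,s)\le C\kappa t.
\end{equation}
Suppose also that $s\le R$. We claim that $N(x,s)\le Ct$. For $s\ge D(x)$ this follows from \eqref{Nsigma} and \eqref{ht}. For $s<D(x)$ we average over horizontal translations. By \eqref{shift} and \eqref{Nsigma},
$$N(x,s)\le\frac1{D(x)}\int_0^{D(x)}N(x+ue_1,s)\,du+\frac{C\delta}\kappa\le C\,\frac{\sigma(B(x,21D(x)))}{D(x)}+\frac{C\delta}\kappa\le Ct.$$

Next let $f\in\BB(x,s)$. We have $\langle T,\phi f\rangle-\langle\tau,f\rangle=\sum_i\langle T,\phi\varphi_i(f-f(x_i))\rangle$. The $i$-th term is at most $C(r_i/s)\sigma(20B_i)$, and $r_i\le C\kappa^2s$ if it is not zero. With \eqref{scale} we get
\begin{equation}\label{discrete}
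|\langle T,\phi f\rangle-\langle\tau^+,f\rangle|\le C\kappa ts.
\end{equation}
Therefore $\tau^+(B(x,s))\le Cts$ for all $s\ge r(x)$; for $s>R/2$ use \eqref{piece}. By the definition of $\nu$, for every $s>0$,
\begin{equation}\label{nutau}
\frac{\nu(B(x,s))}{s}\le C\,\frac{\tau^+(B(x,3s'))}{s'},\qquad s'=\max(s,r(x)).
\end{equation}
Thus $G(\nu)\le Ct$.

\medskip
\emph{Step 3. The potential of $\nu$ is small.}
Put
$$P(x,z)=\frac{r(z)}{(r(z)+|x-z|)^2},\qquad P\mu(x)=\int P(x,z)\,d\mu(z),\qquad\sigma_0=\sigma\lfloor B(y,2R).$$
We claim that, for $x\in B(y,2R)$,
\begin{equation}\label{pointwise}
|K*\nu(x)|\le C\kappa t+C\kappa\,P\tau^+(x)+C\kappa^2P\sigma_0(x).
\end{equation}
Write $K^s=K*\chi_s$ and $r=r(x)$. Notice that $r+|x-z|\approx r(z)+|x-z|$. The claim follows from three estimates.

First, $|\partial_sK^s(z)|\le Cs(s+|z|)^{-3}$ and $|r(x_i)-r|\le\kappa|x-x_i|$. Hence
$$|K^{r(x_i)}(x-x_i)-K^r(x-x_i)|\le C\kappa\,\big(P(x,x_i)+P(x_i,x)\big).$$
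Also $|K^r*\tau^-(x)|\le CV_{\tau^-}(x,r)\le C\kappa t$. With the growth of $\tau^+$, this gives
$$|K*\nu(x)-K^r*\tau(x)|\le C\kappa t+C\kappa P\tau^+(x).$$

Second, as in the proof of \eqref{discrete},
$$|K^r*\tau(x)-K^r*(\phi T)(x)|\le C\sum_{B_i\cap B(y,R)\ne\varnothing}\frac{r_i\,\sigma(20B_i)}{(r+|x-x_i|)^2}\le C\kappa^2P\sigma_0(x).$$

Third, let $\widetilde K=(\partial_j\Psi_{r,4R})_{j\in J}$, which equals $K^r-K^{4R}$ on $B(0,4R)$. Then
$$K^r*(\phi T)(x)=\phi(x)\,\widetilde K*T(x)+\big\langle T,\ \phi\,K^{4R}(x-\cdot)+(\phi-\phi(x))\widetilde K(x-\cdot)\big\rangle.$$
The first term is $O(\delta)$, by Lemma \ref{basic}(b). The test function in the second term is supported in $B(y,10R)$, and its derivatives of order $j\le d$ at $z$ are bounded by $CR^{-1}(r+|x-z|)^{-j}$. So the partition $\{\varphi_i\}$ and \eqref{Nsigma} bound that term by $C\Sigma/R\le C\kappa^3t$. This proves \eqref{pointwise}.

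If $r(z)\le r(z')$, then $\min(P(x,z),P(x,z'))\le16P(z,z')$ for every $x$. Also $\int P(x,z)\,d\nu(x)\le Ct$. Hence, for any positive measure $\mu$,
$$\int(P\mu)^2\,d\nu\le Ct\iint P(z,z')\,d\mu(z)\,d\mu(z').$$
The right side is at most $Ct^2\Sigma$ for $\mu=\tau^+$. By \eqref{scale}, it is at most $C\kappa^{-1}t^2\Sigma$ for $\mu=\sigma_0$. Now \eqref{fubini} and \eqref{pointwise} give
\begin{equation}\label{smallp}
p_K(\nu)\le C\kappa^2t^2\Sigma.
\end{equation}

\medskip
\emph{Step 4. Most of $\nu$ has small growth.}
Let $a=\kappa^{1/4}$. Let $X$ be the set of $x\in\supp\nu$ such that $\nu(B(x,s))>ats$ for some $s$. Fix $x\in X$. By \eqref{nutau}, there is $s\ge r(x)$ with $\tau^+(B(x,3s))\ge c\,ats$. By \eqref{piece}, $s\le R/1000$.

Take $f\in C\BB(x,6s)$ with $0\le f\le1$ and $f=1$ on $B(x,3s)$. Denote translation by $100se_1$ with a star. Then
$$\phi f-\phi f^*=\big(\phi f-(\phi f)^*\big)+(\phi^*-\phi)f^*.$$
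By \eqref{shift} and \eqref{Nsigma}, $|\langle T,\phi f-\phi f^*\rangle|\le C\delta s+C(s/R)\Sigma\le C\kappa ts$. Applying \eqref{discrete} to $f$ and $f^*$, we get $\langle\tau^+,f^*\rangle\ge c\,ats$. So both $B(x,8s)$ and $B(x+100se_1,8s)$ have $\nu$-measure at least $c\,ats$.

Let $B=B(x,200s)$ and $\nu_B=\nu\lfloor B$. By (K3), the oddness of $K_1$ and \eqref{fubini},
\begin{align*}
c(ats)^2&\le\iint(z_1-w_1)K_1(z-w)\,d\nu_B(z)\,d\nu_B(w)\\
&=2\int(z_1-x_1)\,K_1*\nu_B(z)\,d\nu_B(z)\le Cs\,(ts)^{1/2}\,p_K(\nu_B)^{1/2}.
\end{align*}
Thus $p_K(\nu_B)\ge c\kappa t^3s\ge c\kappa t^2\nu(5B)$. By the $5r$-covering lemma, (K2) and \eqref{smallp}, we conclude that $\nu(X)\le C\kappa\Sigma\le\|\nu\|/2$.

\medskip
\emph{Step 5. Conclusion.}
Let $\mu$ be the restriction of $\nu$ to the complement of $X$. Then $\|\mu\|\ge c\,\ep\Sigma$ and $G(\mu)\le2at$. By \eqref{smallp}, $p_K(\mu)\le(2at)^2\|\mu\|$. Lemma \ref{bigpiece} and \eqref{support} yield
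$$c\,\ep\Sigma\le Cat\Big(\frac\Sigma t+\frac{\|\tau^-\|}{\kappa^2t}\Big)\le C\kappa^{1/4}\Sigma.$$
This is false if $\kappa$ is small enough in terms of $\ep$.
\end{proof}

\section{An estimate near Lipschitz graphs}\label{secgraph}

We keep the notation of Section \ref{setting}. Let $s_0=s_0(K)>0$ be a small constant. A \emph{flat graph} is the image $\GG$ of a map $a(u)=(u,A(u))$, where $A:\R\to\R^{d-1}$ and $\|A'\|_\infty\le s_0$.

\begin{lemma}\label{graph}
Suppose that $N_1\le\ep'\theta$ on all balls. Let $B=B(z,R)$, with $10B\subset B(0,5)$, and let $\GG$ be a flat graph which meets $B$. Let $h$ be a positive $1$-Lipschitz function such that, for some $M\ge1$ and all $x\in10B$,
$$h(x)\le R,\qquad\dist(x,\GG)\le Mh(x),\qquad V(x,h(x)/1000)\le c_1.$$
Let $F\in C_c^\infty(B)$ satisfy $|\nabla^kF|\le h^{1-k}$ for $1\le k\le d$, and $|\nabla^d\partial_1F|\le h^{-d}$. Then
$$|\langle T,\partial_1F\rangle|\le C_M(\delta+\ep')R.$$
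\end{lemma}

\begin{proof}
Take a partition for $h$, and keep only the balls $B_i$ which meet $2B$. By \eqref{capsigma},
\begin{equation}\label{N1}
r_iN_1(x_i,r_i)\le2\ep'\sigma(20B_i).
\end{equation}
Now translate and rescale so that $B=B(0,1)$. We shall represent $F$ on $\GG$ as a single layer potential.

The kernel
$$\nabla\Phi(a(u)-a(v))\cdot a'(u)=\frac1{u-v}\,\nabla\Phi\Big(1,\frac{A(u)-A(v)}{u-v}\Big)\cdot(1,A'(u))$$
defines a principal value operator on $L^2(\R)$. Since $\partial_1\Phi(e_1)=1$, Calder\'on's theorem shows that it differs from $\pi$ times the Hilbert transform by $O(s_0)$. So it is invertible. Let $b$ be the preimage of $(F\circ a)'$; then $\|b\|_2\le C$. Put
\begin{align*}
S(x)&=\int_{|v|\le4}\Phi(x-a(v))\,b(v)\,dv,\\
q(x)&=q_0+\int_{|v|>4}\big(\Phi(x-a(v))-\Phi(a(v))\big)\,b(v)\,dv.
\end{align*}
The derivative of $(S+q)\circ a$ on $[-3,3]$ is the above operator applied to $b$, as one sees by replacing $\Phi$ with $\Phi^r$ and letting $r\to0$. So, for a suitable constant $q_0$ with $|q_0|\le C$, we have $F=S+q$ on $a([-3,3])$. The function $q$ and its derivatives of order at most $d+1$ are bounded by $C$ on $10B\cap\{|x_1|\le3\}$.

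We regularize $S$ at the scale $h$ by setting
$$\widetilde S(x)=\int_{|v|\le4}\Phi^{h(a(v))/10}(x-a(v))\,b(v)\,dv,\qquad e=F-\widetilde S-q.$$
Then $F=\zeta\widetilde S+\zeta q+\zeta e$. By Lemma \ref{basic}(c) and (a), the first two terms contribute at most $C\delta$ to $\langle T,\partial_1F\rangle$. It remains to treat $\zeta e$.

Let $\MM(u)$ be the sum of $1$, the Hardy-Littlewood maximal function of $b$, and the maximal singular integral of $b1_{[-4,4]}$ with kernel $\nabla\Phi(a(u)-a(v))$. Then $\int_{-3}^3\MM\le C$. For $k\ge1$, the $k$-th derivatives of the kernel of $\widetilde S$ are bounded by $C_k(h(x)+|x-a(v)|)^{-k}$. This kernel equals $\Phi(x-a(v))$ when $|x-a(v)|\ge h(x)$. Splitting the integral at a large multiple of $Mh(x)$ we obtain, for $x\in10B$,
\begin{equation}\label{nt}
|\nabla^k\widetilde S(x)|\le C_Mh(x)^{1-k}\MM(u)\qquad\text{if }|x-a(u)|\le10Mh(x),\quad1\le k\le d+1.
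\end{equation}
The kernel of $S-\widetilde S$ at $a(u)$ vanishes for $|u-v|\ge h(a(u))$, and it is $O(\log(2h(a(u))/|u-v|))$ otherwise. Hence, for $|u|\le3$,
$$|e(a(u))|=|(S-\widetilde S)(a(u))|\le Ch(a(u))\MM(u).$$

Let $I_i$ be the projection of $B_i$ on the first axis, and let $m_i$ be the essential infimum of $\MM$ on $I_i$. Given $x\in B_i$ and $u\in I_i$, join $a(u)$ to $(u,x')$ and then to $x$ by segments. This path has length at most $C_Mr_i$, and \eqref{nt} holds along it. So $|e|\le C_Mm_ir_i$ on $B_i$. With \eqref{nt} and \eqref{N1} we get
$$|\langle T,\partial_1(\zeta e)\rangle|\le\sum_i|\langle T,\partial_1(\varphi_i\zeta e)\rangle|\le C_M\ep'\sum_im_i\,\sigma(20B_i).$$

For any interval $I$, the balls $20B_i$ with $I_i\subset I$ lie in a ball of radius $C_M|I|$ centered at one of these $x_i$. Since $V(x_i,r_i)\le c_1$, we have $\sum_{I_i\subset I}\sigma(20B_i)\le C_M|I|$. Apply this to the components of $\bigcup\{I_i:m_i>s\}$ and integrate in $s$. The result is
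$$\sum_im_i\,\sigma(20B_i)\le C_M\int_{-3}^3\MM\le C_M.\qedhere$$
\end{proof}

\section{Balls of small density}\label{secB}

\begin{prop}\label{propB}
There are $\lambda,\delta_0>0$, depending only on $K$, with the following property. If \eqref{H} holds and $\delta\le\delta_0$, then $N(x,r)\le\theta(x,r)/2$ whenever $\theta(x,r)\le\lambda$.
\end{prop}

The parameters are chosen in the following order. First comes a small $\ep=\ep(K)$, and with it $L=L(\ep)$ from Proposition \ref{propA}. Then $H$ and the integer $j_0$ are taken large in terms of $L/\ep$, and we put
$$\beta=\frac1{100H},\qquad\eta=\frac{\beta}{2\cdot100^{j_0}}.$$
After that we choose $\lambda$, $\ep'$ and $\delta_0$, each small in terms of all the previous parameters. Put $N_0=\ep\lambda/L$. On every ball we have
\begin{align}
N\le N_0\ &\Longrightarrow\ N\le\ep\theta,\label{dead}\\
N\ge N_0/2\ &\Longrightarrow\ \theta\ge N_0/2,\label{alive}\\
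N_1&\le\ep'\theta.\label{small1}
\end{align}
Indeed, \eqref{dead} is Proposition \ref{propA} if $\theta\le\lambda/L$, and it is trivial otherwise. The implication \eqref{alive} follows from \eqref{H}. For \eqref{small1}, use $N_1\le N$ and Proposition \ref{propA} if $\theta\le\lambda/L(\ep')$, and $N_1\le C\delta$ otherwise.

We use the notation of Section \ref{setting}. By Proposition \ref{propA} we may assume that $\lambda/L\le\theta_0\le\lambda$. In particular $\|\sigma\|\le2\lambda$.

\subsection{Following the large part of $T$}
For an interval $I$, write $u_I$ for its center and $r_I=|I|/H$. The next lemma starts from a ball on which $N$ is large. It finds boxes along a flat graph on which $N$ has become small, and which carry a definite amount of $\sigma$.

\begin{lemma}\label{follow}
Let $|z|<3$, $0<R\le1$, and let $t>0$ be small enough in terms of $H$ and $\eta$. Suppose that
$$N(z,\beta R)>N_0,\qquad V(z,R)\le t,\qquad\sigma(B(z,R))\le40\lambda R.$$
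Then there are a flat graph $\GG$ meeting $B(z,R/30)$, a finite family of disjoint intervals $I$ with $r_I\le\beta R$, and points $y_I\in\R^{d-1}$ such that, with
$$S_I=\tfrac12I\times\{y_I\},\qquad W_I=\tfrac12I\times B'(y_I,40r_I),$$
the following hold:
\begin{enumerate}
\item[(i)] $I\times B'(y_I,40r_I)\subset B(z,R/100)$;
\item[(ii)] $\dist(x,\GG)\le CHr_I$ and $V(x,r_I)\le CH^2t$ for $x\in S_I$;
\item[(iii)] $N(x,s)\le N_0$ for $x\in I\times B'(y_I,200r_I)$ and $\eta r_I\le s\le r_I$;
\item[(iv)] $\sum_I\sigma(W_I)\ge cN_0R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_2=C_2(K)$ be large. Call a pair $(I,y)$ \emph{active} if $N((u,y),s)>N_0$ for some $u\in I$ and some $s\in[\eta r_I,r_I]$. Call it \emph{regular} if $V((u_I,y),r_I)\le C_2Ht$.

Let $(I,y)$ be active and regular, with $s$ as above. For every $u\in3I$ we have $N((u,y),s)\ge N_0/2$, by \eqref{shift}, and $V((u,y),s)\le c_1$, by Lemma \ref{V}(a). Then \eqref{alive} and \eqref{capsigma} give $\sigma(B((u,y),20s))\ge N_0s/4$. Summing over disjoint balls, we find that
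\begin{equation}\label{row}
\sigma\big(I'\times B'(y,20r_I)\big)\ge cN_0|I|\qquad\text{for all intervals }I'\subset3I,\ |I'|\ge|I|/4.
\end{equation}

\emph{The selection.} Let $I_0$ be the half-open interval of length $R/100$ centered at $z_1$, and let $y_{I_0}=z'$. The pair $(I_0,y_{I_0})$ is active and regular. Suppose that an active pair $(I,y_I)$ has been selected. If it is not regular, we call $I$ \emph{blocked} and stop. If it is regular, we put $I$ in a family $\TT$ and examine each half $I'$ of $I$. If some pair $(I',y)$ with $|y-y_I|\le100r_I$ is active, we select one such pair, set $y_{I'}=y$, and continue. Otherwise we call $I'$ a \emph{leaf}, set $y_{I'}=y_I$, and stop.

The process is finite, because $N(x,s)\le C\|T\|_\infty s^{d-1}$. So the leaves and the blocked intervals form a partition of $I_0$. For $u$ in such an interval $I$, put $y(u)=y_I$ and $r(u)=r_I$. Summing a geometric series we get
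\begin{equation}\label{drift}
|y(u)-y_I|\le200r_I\qquad\text{for }u\in I\in\TT.
\end{equation}

\emph{The jumps.} Call $I\in\TT$ \emph{bad} if there is an adjacent $I^*\in\TT$ of the same length with $500r_I<|y_I-y_{I^*}|\le1400r_I$. By \eqref{row}, the box $I\times B'(y_{I^*},20r_I)$ then has $\sigma$-measure at least $cN_0|I|$. By \eqref{drift}, its points $x$ satisfy $|x'-y(x_1)|\approx r_I$. So these boxes have bounded overlap. They lie in $B(z,R)$, and therefore
$$\sum_{I\text{ bad}}|I|\le C\lambda R/N_0\le C(L/\ep)|I_0|.$$
Let $C_3=1800d/s_0$. Let $X$ be the set of points within distance $C_3r_I$ of an endpoint of some bad $I$. If $H$ is large enough, then $H\ge C_3$ and $|X|\le|I_0|/10$.

We claim that
\begin{equation}\label{lip}
|y(u)-y(v)|\le\frac{s_0}{d}\,|u-v|+1800\,(r(u)+r(v))\qquad\text{for }u,v\in I_0\setminus X.
\end{equation}
Starting from $I_0$, follow the dyadic intervals $I\ni u$ and $I^*\ni v$ of equal length as long as they belong to $\TT$, are equal or adjacent, and satisfy $|y_I-y_{I^*}|\le500r_I$. Let $I,I^*$ now denote the first pair for which this fails. By \eqref{drift}, applied to their parents, $|y(u)-y(v)|\le1800r_I$.

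If one of the two intervals is not in $\TT$, then $r_I$ equals $r(u)$ or $r(v)$. If they are neither equal nor adjacent, then $|u-v|\ge Hr_I\ge C_3r_I$. In the remaining case $I$ is bad and one of its endpoints lies between $u$ and $v$, so again $|u-v|\ge C_3r_I$. This proves \eqref{lip}.

\emph{The graph.} Define the coordinates of $A$ by
$$A_m(v)=\inf_{u\in I_0\setminus X}\Big(y_m(u)+1800\,r(u)+\frac{s_0}d\,|u-v|\Big).$$
Its graph $\GG$ is flat, and by \eqref{lip} we have $|A(u)-y(u)|\le Cr(u)$ on $I_0\setminus X$. In particular $\GG$ meets $B(z,R/30)$. Discard the leaves and the blocked intervals which are contained in $X$. For each remaining $I$, the part of $\GG$ above $I$ is within distance $CHr_I$ of $(u_I,y_I)$.

If such an $I$ is blocked, Lemma \ref{V}(a) gives $V>cC_2t$ on that part of $\GG$. By Lemma \ref{V}(b), and \eqref{weak} for arc length on $\GG$, these blocked intervals have total length at most
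$$\frac{C\sigma(B(z,20R))}{C_2t}\le\frac{CR}{C_2}\le\frac{|I_0|}{10}.$$
So the remaining leaves have total length at least $|I_0|/2$. They form the required family. Property (i) follows from \eqref{drift}. The bound for $V$ in (ii) holds because the parent of a leaf is regular. Property (iii) is the definition of a leaf, and (iv) follows from \eqref{row} applied to the parents.
\end{proof}

\subsection{Iteration}
We now construct $1$-Lipschitz functions $1=\rho_0\ge\rho_1\ge\dots>0$ such that
\begin{equation}\label{tj}
V(x,\rho_j(x))\le t_j:=(CH^2)^{j+1}\lambda\qquad\text{for all }x.
\end{equation}
Only indices $j\le j_0$ will occur, so the numbers $t_j$ are as small as we wish. Given $\rho_j$, put
$$Z_j=\{z\in B(0,3):N(z,\beta\rho_j(z))>N_0\},\qquad U_j=\bigcup_{z\in Z_j}\big(z_1-\rho_j(z),z_1+\rho_j(z)\big).$$
If $|U_j|\le1$, we stop. Otherwise we choose finitely many disjoint intervals from this union, of total length at least $1/3$. Those with $\sigma(B(z,\rho_j(z)))>40\lambda\rho_j(z)$ have total length at most $1/10$, and we discard them. Call the remaining points $z$ the \emph{roots} of generation $j$. They satisfy $\sum_z\rho_j(z)\ge1/10$, and the balls $B(z,\rho_j(z))$ have disjoint projections on the first axis.

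Apply Lemma \ref{follow} to each root, with $R=\rho_j(z)$ and $t=t_j$, and set
$$\rho_{j+1}(x)=\min\Big(\frac{\rho_j(x)}{100},\ \min_I\big(r_I+\dist(x,S_I)\big)\Big),$$
where $I$ runs over all the intervals so obtained. Then \eqref{tj} for $j+1$ follows from (ii) and Lemma \ref{V}(a). By (i) and the Lipschitz property of $\rho_j$,
\begin{equation}\label{local}
\rho_{j+1}=\rho_j/100\quad\text{outside the balls $B(z,\rho_j(z)/40)$, $z$ a root of generation $j$}.
\end{equation}

\begin{lemma}\label{stop}
The construction stops at some $j<j_0$.
\end{lemma}

\begin{proof}
Suppose that the generations $0,\dots,j_0-1$ are all built. The boxes $W_I$ of one generation are disjoint. Let $W_I$ be of generation $j$. We show by induction on $k$, $j<k<j_0$, that $W_I$ misses $B(z,\rho_k(z)/40)$ for every root $z$ of generation $k$.

Let $w\in W_I$. Then $r_I\le\rho_{j+1}(w)\le41r_I$. For the lower bound, note that $\rho_j(w)/100\ge r_I$ and that the other segments of generation $j$ are at distance at least $|I|/4$ from $w$. By \eqref{local} and the induction hypothesis,
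$$100^{-j_0}r_I\le\rho_k(w)\le41r_I.$$
If $|w-z|<\rho_k(z)/40$, it follows that $|w-z|\le3r_I$ and $\eta r_I\le\beta\rho_k(z)\le r_I$. Then $N(z,\beta\rho_k(z))\le N_0$ by (iii), so $z$ is not a root.

By (i), all the boxes of all generations are therefore disjoint. Now (iv) gives $c\,j_0N_0\le\|\sigma\|\le2\lambda$. This is false if $j_0$ is a large multiple of $L/\ep$.
\end{proof}

\subsection{Proof of Proposition \ref{propB}}
Let $k$ be the index at which the construction stops, and let $Y=[-1,1]\setminus U_k$. Then $|Y|\ge1$, so the function
$$f(x)=\frac{|Y\cap(-\infty,x_1)|}{|Y|}$$
is $1$-Lipschitz. For a $1$-Lipschitz function $0<\rho\le1$, define
$$f_\rho(x)=\frac{\int f(y)\,\chi_{\rho(y)/10}(x-y)\,dy}{\int\chi_{\rho(y)/10}(x-y)\,dy}.$$
The denominator is comparable to $1$. Hence $|f_\rho-f|\le C\rho$, and $|\nabla^mf_\rho|\le C_m\rho^{1-m}$ for $m\ge1$.

Fix $\varphi\in\BB(0,1)$. Put $\overline\varphi(x')=\int\varphi(u,x')\,du$ and
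$$w_\rho=\overline\varphi\,\partial_1f_\rho=\partial_1(\overline\varphi f_\rho).$$
This function is supported in $B(0,2)$, and $|\nabla^mw_\rho|\le C\rho^{-m}$ for $0\le m\le d$. We pass from $\varphi$ to $w_{\rho_k}$ by three kinds of moves.

First, $\varphi-w_{\rho_0}$ is the derivative in $x_1$ of a function in $C\BB(0,2)$. By Lemma \ref{basic}(a),
$$|\langle T,\varphi-w_{\rho_0}\rangle|\le C\delta.$$

Second, $|f_{\rho_j}-f_{\rho_j/100}|\le C\rho_j$. A partition for $\rho_j$, together with \eqref{small1} and \eqref{capsigma}, gives
$$|\langle T,w_{\rho_j}-w_{\rho_j/100}\rangle|\le C\sum_{B_i\cap B(0,2)\ne\varnothing}r_iN_1(x_i,r_i)\le C\ep'\|\sigma\|.$$

Third, by \eqref{local}, $\overline\varphi\,(f_{\rho_j/100}-f_{\rho_{j+1}})$ is a sum of smooth functions $F_z$ supported in the balls $B_z=B(z,\rho_j(z)/30)$, where $z$ runs over the roots of generation $j$. On $10B_z$ the function $\rho_{j+1}$ is not affected by the other roots. So (ii) shows that $\dist(\cdot,\GG)\le CH\rho_{j+1}$ there, where $\GG$ is the graph attached to $z$. Thus Lemma \ref{graph} applies to a constant multiple of $F_z$, with $h=\rho_{j+1}$ and $M=CH$. Since $\sum_z\rho_j(z)\le4$, we get
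$$|\langle T,w_{\rho_j/100}-w_{\rho_{j+1}}\rangle|\le C_H(\delta+\ep').$$

It remains to estimate $\langle T,w_{\rho_k}\rangle$. Take a partition for $1000\beta\rho_k$, so that $r_i=\beta\rho_k(x_i)$, and keep the balls which meet $B(0,2)$. If $x_i\in Z_k$, then $f$ is constant on $B(x_i,\rho_k(x_i))$, and $w_{\rho_k}$ vanishes on $B_i$. Otherwise $N(x_i,r_i)\le N_0$, and \eqref{dead} and \eqref{capsigma} give $r_iN(x_i,r_i)\le2\ep\sigma(20B_i)$. Therefore
$$|\langle T,w_{\rho_k}\rangle|\le C\ep\|\sigma\|\le C_*\ep\,\theta_0,$$
where $C_*$ depends only on $K$. Altogether,
$$|\langle T,\varphi\rangle|\le C_*\ep\,\theta_0+C_H\,j_0\,(\delta+\ep').$$
We take $\ep=1/(4C_*)$. Since $\theta_0\ge\lambda/L$, the last term is at most $\theta_0/4$ if $\ep'$ and $\delta_0$ are small enough. Hence $N(0,1)\le\theta_0/2$. \qed

\section{Proofs of the theorems}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{general}]
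Let $\lambda$ and $\delta_0$ be given by Proposition \ref{propB}. For a real $T\in C_c^\infty(\R^d)$, let $b$ be the smallest constant such that $N\le b\,\theta$ on all balls with $\theta\le\lambda$. It is finite by Lemma \ref{cap}(a).

Suppose that $\|K*T\|_\infty<\delta_0b$. Then Proposition \ref{propB} applies to $T/b$, and it shows that $b/2$ also works. This is absurd, so $b\le\|K*T\|_\infty/\delta_0$. Since $\theta(0,r)\le\lambda$ for large $r$, we obtain
$$|\langle T,1\rangle|\le C\,\|K*T\|_\infty\,\capa(\supp T).$$
For a distribution $T$ supported on $E$, apply this to $T*\chi_r$ and let $r\to0$. By Lemma \ref{cap}(b),
\begin{equation}\label{upper}
\gamma_{K,+}(E)\le\gamma_K(E)\le C\capa(E).
\end{equation}

Let $\mu$ be one of the measures in Lemma \ref{cap}(c). By \eqref{fubini},
\begin{equation}\label{mollified}
p_K(\mu*\chi_r)\le3\|\mu\|.
\end{equation}
Since $p_K$ is non-negative and continuous on triples of distinct points, we get $p_K(\mu)\le3\|\mu\|$ as $r\to0$. Thus $\capa\le C\min(\gamma_{K,+},\gamma_{K,p})$.

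Finally, let $E=\bigcup E_i$, and let $\mu$ compete for $\gamma_{K,p}(E)$. The measure $\mu'$ of Lemma \ref{bigpiece} satisfies $\mu'(E_i)\le C\capa(E_i)$. Hence $\gamma_{K,p}(E)\le C\sum_i\capa(E_i)$. This proves the remaining inequality and the semiadditivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An invertible linear map $A$ satisfies $\gamma_{K\circ A}(E)=\gamma_K(AE)$. It changes growth and curvature by bounded factors, so $\gamma(AE)\approx\gamma(E)$ by \eqref{tolsa}. By Lemma \ref{structure} we may therefore assume that $K$ is admissible.

Lemma \ref{angles} gives $p_K\le Cc^2$. Hence $\gamma\le C\gamma_{K,p}\le C\gamma_K$, by \eqref{tolsa} and Theorem \ref{general}.

Conversely, let $\mu$ be as in Lemma \ref{cap}(c). By \eqref{mollified} and Lemma \ref{curvature}, $c^2(\mu*\chi_r)\le C\|\mu\|$, and so $c^2(\mu)\le C\|\mu\|$. Then $\|\mu\|\le C\gamma(E)$ by \eqref{tolsa}, and \eqref{upper} gives $\gamma_K(E)\le C\gamma(E)$.

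The kernels $x_i^{2n-1}/|x|^{2n}$ have non-negative permutations, by \cite{CMPT1} or by \eqref{convex} with $h=(1+u^2)^n$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
We may assume that $1\in J$. Take $\Phi=\log|x|$, so that $K=(x_j/|x|^2)_{j\in J}$. Conditions (K1) and (K3) are clear. If $a=y-x$ and $b=z-y$, then, as computed in \cite[Section 3]{MPV},
$$p_K(x,y,z)=\frac{\sum_{j\in J}\sum_{i=1}^d(a_ib_j-a_jb_i)^2}{|a|^2\,|b|^2\,|a+b|^2}\ge0.$$
So $K$ is admissible, and Theorem \ref{general} gives the first two assertions.

For the full kernel the last expression equals $c(x,y,z)^2/2$. If $|J|\ge d-1$, every pair of distinct indices meets $J$. Hence $p_K\approx c^2$, and $\Gamma_J\approx\Gamma$ by Theorem \ref{general}.

If $|J|\le d-2$, let $E$ be the four corners Cantor set in a two-dimensional plane contained in $\{x_j=0,\ j\in J\}$. Length measure on $E$ is non-zero and has linear growth, and $p_K$ vanishes on $E^3$. So $\Gamma_J(E)>0$. On the other hand, $\Gamma(E)\approx\gamma(E)=0$, by Theorem \ref{general}, \eqref{tolsa} and \cite{Ga}.
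\end{proof}

\section{Some remarks on other kernels}\label{secrem}

Theorem \ref{main} applies to the kernels $x_1^3/|x|^4+t\,x_1/|x|^2$ with $t\notin(-2,0)$, whose permutations are non-negative by \cite{Ch}. The hypothesis $p_K\ge0$ cannot simply be omitted. For $t=-1$ one gets Huovinen's kernel, whose capacity is positive on a set of zero analytic capacity \cite{CMPT2}. We do not decide which kernels with permutations of variable sign have capacity comparable to $\gamma$. This part of the classification problem raised in \cite{CMPT2} remains open.

The proof of Theorem \ref{general} uses the $T(1)$ theorem, but no $T(b)$ theorem. Tolsa's estimate \eqref{tolsa} enters only in Section \ref{secproofs}, when the capacities are compared with $\gamma$.

\end{document}
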